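# Global symmetry breaking for membranes spanning a circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Palmer and Pámpano found a local branch of non-rotational discs that span a circle and solve the reduced membrane equation. We prove that this branch continues globally, never regains rotational symmetry, and has unbounded hyperbolic curvature. For every horizontal circle and every $m\ge2$ there is another such branch, with dihedral symmetry group exactly $D_m$. We also determine the type of the original bifurcation. At prescribed weighted volume it is always a nondegenerate subcritical pitchfork, whereas its direction in the spontaneous curvature depends on the circle.

## 1. Introduction

Consider a surface in $\{z>0\}\subset\mathbb R^3$ with unit normal $\nu$ and shape operator $A=d\nu$. The *reduced membrane equation* is
$$\mathcal M:=\operatorname{tr}A-\frac{2\nu_3}{z}=2c. \tag{1}$$
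With $H=-\frac12\operatorname{tr}A$ it reads $H+c=-\nu_3/z$. It implies the Helfrich equation with spontaneous curvature $c$ [1, Prop. 4.1]. The setting $z<0$ of [2] is equivalent by reflection.

Fix the circle $\Gamma=\{x^2+y^2=R^2,\ z=h\}$ and put $\rho=R/h$. A *solution* is a smooth immersion of the closed disc, up to reparametrization, that maps the boundary diffeomorphically onto $\Gamma$ and satisfies (1) for some constant $c$. Solutions are oriented by $\Gamma$, so that the flat disc has $\nu=-e_3$. They are the critical points of the hyperbolic area $\int z^{-2}d\Sigma$ at fixed weighted volume
$$V=\int_\Sigma\Big(\frac1h-\frac1z\Big)\nu_3\,d\Sigma .$$
Stability and index refer to this constrained problem.

Symmetry groups are taken in the group $O(2)$ of isometries preserving $\Gamma$ and $z$. The subgroup $D_m$ is generated by the reflections in the vertical planes $\theta=j\pi/m$. The *contact angle* $\varphi$ along $\Gamma$ is defined by writing the outer conormal as $n=\cos\varphi\,e_r+\sin\varphi\,e_3$.

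### Previous results

Palmer and Pámpano [2] showed that $\Gamma$ bounds a convex rotational solution $X_0$ with horizontal tangent plane along $\Gamma$. Their main theorem gives a local branch of non-rotational solutions
$$X_t=X_0+\big(t\nu_1+O(t^2)\big)\nu,\qquad |t|\ll1. \tag{2}$$
They studied the stability of $X_0$ in [3]. The rotational profiles are described in [4]. To my knowledge, (2) is the best previous existence result for non-rotational solutions, and its extent, direction and stability have not been determined. I recall the conjecture that it is a subcritical pitchfork from lecture slides of Pámpano.

For comparison, immersed discs of constant mean curvature in $\mathbb R^3$ spanning a circle are flat discs or spherical caps, by recent work of Espinar [5] and Maximo–Nunes [6].

### New results

All three theorems hold for every $R,h>0$.

**Theorem A.** For every $\Phi>0$ there is exactly one rotational solution $\Sigma_\Phi$ whose meridian turns through the angle $\Phi$ and whose pole has height $a$ with $ca>1$. It depends analytically on $\Phi$ and $\Gamma$, and it is embedded for $\Phi\le3\pi/2$. In particular, the disc $X_0=\Sigma_\pi$ is unique.

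**Theorem B.** For every $m\ge1$ there is a continuous path of solutions $(Y_\tau)_{0\le\tau<\infty}$ with the following properties.

1. $Y_0=\Sigma_{\Phi_m}$, where $\Phi_1=\pi$ and $\Phi_m>\pi$ for $m\geq2$. For $m=1$ the path continues (2).
2. For every $\tau>0$ the symmetry group of $Y_\tau$ is exactly $D_m$, and the contact angle is strictly monotone between consecutive mirror planes.
3. $\max_{Y_\tau}z|A|\to\infty$ as $\tau\to\infty$. Equivalently, the hyperbolic second fundamental form blows up.

Moreover, if $2\le m\le\rho$, then *embedded* solutions with symmetry group exactly $D_m$ bifurcate from $\Sigma_\Phi$ for some $\Phi\in(\pi,5\pi/4)$.

**Theorem C.** The branch (2) can be parametrized so that $c(t)$ and $V(t)$ are even and analytic. Then:

1. $V''(0)<-2\pi c(0)\rho^2<0$. Near $\Sigma_\pi$, the rotational discs with $V<V(0)$ are stable and those with $V>V(0)$ are unstable. Thus the bifurcation is a nondegenerate subcritical pitchfork in $V$.
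2. For small $t\ne0$, $X_t$ is unstable, with index exactly one.
3. $c''(0)>0$ for all sufficiently small $\rho$, and $c''(0)<0$ for all sufficiently large $\rho$. It vanishes for only finitely many $\rho$.

I claim no novelty for the stability of the rotational discs (cf. [3]). I do not prove that $c''(0)$ changes sign only once, or that the global branches stay embedded.

## 2. Basic identities

Put
$$d\mu=z^{-2}d\Sigma,\qquad \Delta_\mu f=z^2\operatorname{div}(z^{-2}\nabla f),\qquad W=|A|^2-2\nu_3^2/z^2,\qquad P=\Delta_\mu+W.$$
A variation of a solution with normal component $f$ gives $\delta\mathcal M=-Pf$ [2, §3]. If it preserves $\Gamma$, then
$$\delta V=I(f):=\int f\,d\mu,\qquad \delta\varphi=-\partial_nf.$$
The index is that of $Q(f)=\int(|\nabla f|^2-Wf^2)\,d\mu$ on $H^1_0\cap\ker I$.

Let $q=X\cdot\nu$ and $J=(e_3\times X)\cdot\nu$. As in [2], translations, rotations and dilations give
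$$P\nu_1=P\nu_2=PJ=0,\qquad P\nu_3=-2\nu_3/z^2,\qquad Pq=2c. \tag{3}$$
From $\Delta X=-(\operatorname{tr}A)\nu$ and (1) we also get
$$\Delta_\mu\tfrac{|X|^2}2=-2cq,\qquad \Delta_\mu\tfrac{z^2}2=-2cz\nu_3-1-\nu_3^2. \tag{4}$$

## 3. Rotational solutions

Parametrize the meridian by arc length $s\in[0,\ell]$ from the pole. Write $S=\sin\varphi$, $C=\cos\varphi$ and $\nu=Se_r-Ce_3$. Then (1) becomes
$$r'=C,\qquad z'=S,\qquad k:=\varphi'=2c-\frac Sr-\frac{2C}z,\qquad (r,z,\varphi)(0)=(0,a,0),$$
and $k(0)=c-1/a$. Near the pole this is the fixed point problem
$$rS=\int_0^r2(c-C/z)\,r\,dr,\qquad z=a+\int_0^r\tan\varphi\,dr$$
(cf. [2, Prop. 2.2]). Contraction, which also applies to holomorphic functions of $(r,a)$, shows that the solution is unique and analytic in $(s,a)$.

Define
$$w=\frac r{z^2},\qquad p=wk,\qquad F=cr^2-rS,\qquad E=\frac C{z^2}-\frac{2c}z.$$
The quantity $F$ appears in [2, 4]. Differentiation gives
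$$F'=\frac{2rC^2}z,\qquad E'=\frac{wS^2}{r^2},\qquad p'=wSC\Big(\frac1{r^2}+\frac2{z^2}\Big). \tag{5}$$

**Lemma 1.** Let $c=1$ and $a>1$. The meridian exists for all $s>0$, and $\varphi\to\infty$. Moreover,
$$z\ge a,\qquad S/r<1,\qquad k>\max(0,1-2/z),\qquad z\le\max(a,4)+2\varphi,$$
and $z>2$ wherever $C\le0$.

*Proof.* Since $F$ is positive and increasing, $S/r<1$ and $r$ cannot return to $0$. We have
$$(1-1/z)^2\ge E+1\ge E(0)+1=(1-1/a)^2>0,$$
so $z\ge a$ by continuity. This gives global existence and $k>1-2/z$. Where $C\le0$ we have $-1<E\le-2/z$, so $z>2$.

If $S\le0$ then $k\ge2-2/a$, and if $C\le0$ then $k>1$. At a first zero of $k$ we would therefore have $S,C>0$. Then $p'>0$, which is impossible.

If $\varphi$ were bounded, it would eventually stay in one quadrant. The bounds above keep $k$ away from zero there, because $z\to\infty$ in the case of the first quadrant. This is a contradiction. Finally, $dz/d\varphi\le2$ wherever $z\ge4$. ∎

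On functions $f(s)\cos m\theta$, the operator $P$ acts as
$$L_mf=w^{-1}(wf')'+(W-m^2/r^2)f.$$
By (3), $L_1S=0$ and $L_0C=-2C/z^2$.

Suppose $k>0$, and let $f$ solve $L_mf=0$ and be regular at the pole. Define $\xi,\zeta$ by
$$f=-\xi S-\zeta C,\qquad f'=k(\zeta S-\xi C).$$
Then $p\zeta=w(f'S-fS')$ and $p\xi=-w(f'C-fC')$ are Wronskians. They vanish at $s=0$ and satisfy
$$(p\zeta)'=\frac{m^2-1}{r^2}\,wSf,\qquad (p\xi)'=-\Big(\frac{m^2}{r^2}+\frac2{z^2}\Big)wCf. \tag{6}$$

**Proof of Theorem A.** Scale so that $c=1$. Apply (6) with $m=0$ to the Jacobi field $\psi=\partial_aX\cdot\nu$, which has $\psi(0)=-1$.

Use $\varphi$ as the parameter. Since $\partial_\varphi(r,z)\cdot(S,-C)=0$ for all $a$,
$$\psi=\partial_a(r,z)\cdot(S,-C),\qquad \partial_\varphi\psi=\partial_a(r,z)\cdot(C,S).$$
Hence $\xi=-\partial_ar$ and $\zeta=\partial_az$, the derivatives being taken at fixed $\varphi$.

By (6), $\xi$ and $\zeta$ are positive for small $s>0$. As a linear system for $(p\zeta,p\xi)$, (6) has the nonnegative off-diagonal coefficients $S^2/(kr^2)$ and $2C^2/(kz^2)$. Such a system preserves positivity, so
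$$\xi>0,\quad\zeta>0\qquad\text{for }f=\psi\text{ and all }s>0. \tag{7}$$
Thus the ratio $r/z$ at $\varphi=\Phi$ has negative derivative in $a$.

As $a\to\infty$, Lemma 1 bounds the length of the meridian up to $\varphi=\Phi$, so the ratio tends to $0$. As $a\downarrow1$, the meridian converges on bounded $s$-intervals to the line $z=1$. Since $F$ is increasing, $F$ and hence $r$ tend to infinity at $\varphi=\Phi$, while $z$ stays bounded.

So exactly one $a$ gives $r/z=\rho$, and it is analytic in $(\rho,\Phi)$. Rescaling gives $\Sigma_\Phi$.

For embeddedness, note that $z$ increases for $\varphi\in[0,\pi]$ and $r$ decreases for $\varphi\in[\pi/2,3\pi/2]$. Also $E=-2/z$ at both ends of the latter interval. Since $E$ increases, the third quarter-turn lies above the first. ∎

## 4. Bifurcation points

Let $\lambda_m$ be the first eigenvalue of $-L_m$ with $f(\ell)=0$. Its quadratic form is
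$$Q_m(f)=\int_0^\ell\big(f'^2+(m^2/r^2-W)f^2\big)w\,ds.$$
It increases strictly with $m$. On $\Sigma_\Phi$, scaled so that $c=1$, it is an analytic function $\lambda_m(\rho,\Phi)$.

**Lemma 2.**

(a) $\lambda_1(\rho,\Phi)$ has the sign of $\pi-\Phi$, with a simple zero at $\pi$. On rotational solutions other than the $\Sigma_\Phi$, $\lambda_1>0$.

(b) Let $m\ge1$. Then $\lambda_m(\rho,\Phi)<0$ for large $\Phi$, locally uniformly in $\rho$. Hence $\lambda_m(\rho,\cdot)$ has finitely many zeros. For almost every $\rho$ they are all simple, and therefore odd in number.

(c) If $2\le m\le\rho$, then $\lambda_m(\rho,5\pi/4)<0$.

*Proof.* (a) Let $e>0$ be the first eigenfunction, so that $e'(\ell)<0$. Green's formula gives
$$\lambda_1\int_0^\ell eSw\,ds=-w(\ell)e'(\ell)S(\ell).$$
Together with domain monotonicity, this proves the first claim.

If $ca=1$, the disc is flat and $W<0$. If $ca<1$, it suffices to show that $S<0$ for $s>0$. Up to a first zero of $S$ we have $z<a$. If $\varphi=0$ at that zero, then $k=2c-2/z<0$ there, which is impossible. If $\varphi=-\pi$, then $F>0$ forces $c>0$. At an earlier point with $\varphi=-\pi/2$ we then get $E=-2c/z<E(0)$, contradicting (5).

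(b) Normalize $c=1$, and let $R,h$ denote the rescaled boundary data. From $-3/z\le E\le E(\ell)\le-1/h$ we get $z\le3h$. Where $S>0$ we have $r>S$ and $k<4$, so $dF/d\varphi\ge SC^2/(6h)$. Therefore
$$R^2+R\ge F(\ell)\ge\frac{\lfloor\Phi/2\pi\rfloor}{9h}.$$
Since $R=\rho h$, both $R$ and $h$ tend to infinity with $\Phi$. On $[\ell-\pi,\ell]$ we then have $W-m^2/r^2\to4$ and $w/w(\ell)\to1$. So the function $\sin(\ell-s)$, supported on this interval, makes $Q_m$ negative.

In the coordinates $(a,\Phi)$, Hadamard's formula gives $\partial_\Phi\lambda_m<0$. Hence $\{\lambda_m=0\}$ is a regular level curve. The non-simple zeros of $\lambda_m(\rho,\cdot)$ are the critical points of $\rho$ on this curve, and Sard's theorem applies.

(c) Keep $c=1$. Take $f=S$ on the arc $\varphi\le\pi/2$, and $f=S-C$ on the arc $\pi/2\le\varphi\le5\pi/4$. Integrating by parts on each arc and using the formula for $p'$ gives
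$$Q_m(f)=-p(\ell)+\int_{\varphi\ge\pi/2}C^2\Big(\frac1{r^2}+\frac2{z^2}\Big)w\,ds+(m^2-1)\int_0^\ell\frac{f^2}{rz^2}\,ds.$$
Here $p(\ell)>2R/h^2$. Let $r_1$ be the radius at $\varphi=\pi/2$. We use the identity
$$(-C/z^2)'=S(2-S/r)/z^2. \tag{8}$$

On the second arc, $z>2$, $r\ge R=\rho h>4$ and $k>7/4$. Thus $r_1-R\le\frac47(1+2^{-1/2})<1$. By (8), $|C|/z^2$ is largest at $\varphi=\pi$, so $|C|/z^2\le h^{-2}$. The middle term of $Q_m(f)$ is therefore at most
$$\frac9{16h^2}\int_R^{r_1}r\,dr<\frac{3R}{4h^2}.$$
The second arc contributes at most $(3\pi/4+1/2)/(7R)<3/(7R)$ to the last integral.

On the first arc $C/z$ decreases, so $rS=\int_0^r2(1-C/z)r\,dr\le(1-C/z)r^2$. Hence $k\ge S/r$, so $S/r$ increases and $S/r\le1/r_1\le1/R$. Now (8) gives $\int Sz^{-2}ds\le4/7$ over this arc. Its contribution to the last integral is thus at most $4/(7R)$.

Since $m^2/R\le R/h^2$, we obtain $Q_m(f)<(-2+\frac34+1)R/h^2<0$. ∎

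**Lemma 3.** Fix $\Gamma$ and $m\geq1$, and suppose $\lambda_m=0$ on $\Sigma_{\Phi_0}$. The $D_m$-symmetric solutions near $\Sigma_{\Phi_0}$ are parametrized analytically by the zeros of $t\,b(t,\Phi)$ near $(0,\Phi_0)$, where:

- $b$ is analytic and even in $t$;
- $b(0,\Phi)$ is $\lambda_m(\rho,\Phi)$ times a nonvanishing analytic function;
- $t=0$ corresponds to $\Sigma_\Phi$, and solutions with $t\ne0$ are non-rotational;
- rotation through $\pi/m$ acts by $t\mapsto-t$.

*Proof.* Write nearby discs as normal graphs of $D_m$-invariant functions $f\in C^{2,\alpha}$ vanishing on the boundary. Adjoin to (1) the equation "mean contact angle $=\Phi$". Regard $(f,c)$ as the unknown and $\Phi$ as the parameter. This system is analytic, with linearization
$$(f,\gamma)\mapsto-\big(Pf+2\gamma,\ \operatorname{mean}_\Gamma\partial_nf\big).$$
The linearization is Fredholm of index zero and preserves Fourier modes.

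A rotational element of the kernel is a combination of $\psi$ and $q$ with $f(\ell)=f'(\ell)=0$. It vanishes, because $q=rS-zC$ and (7) give
$$\psi q'-q\psi'=-k(z\xi+r\zeta)\ne0.$$
Also $\lambda_{jm}>0$ for $j\ge2$. So the kernel is spanned by $e(s)\cos m\theta$, where $e$ is the first eigenfunction of $L_m$.

Let $t$ be the component of $f$ along this function. Equivariant Lyapunov–Schmidt reduction leaves one analytic equation, odd in $t$, which we write as $tb=0$. Then $b(0,\Phi)$ is the Schur complement of the linearization at $\Sigma_\Phi$ in mode $m$. In that mode the linearization is $-L_m$, composed with multiplication by a positive function coming from the change of normal. Its Schur complement is therefore a nonvanishing analytic multiple of the simple eigenvalue $\lambda_m$. ∎

For $m=1$ and $\Phi_0=\pi$, the kernel is spanned by $\nu_1$. By Lemma 2(a), $b=0$ defines an even analytic function $\Phi(t)$. This recovers (2), with $c(t)$ and $V(t)$ even and analytic.

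## 5. Proof of Theorem B

We combine Rabinowitz's idea of preserved nodal structure [7] with the analytic continuation of Dancer and Buffoni–Toland [8, 9]. An area estimate then reduces every loss of compactness to curvature blow-up.

Fix $m$, normalize $h=1$, and let $\rho$ vary. Let $\mathcal S$ be the space of all $D_m$-symmetric solutions, with smooth convergence up to reparametrization. It is Hausdorff, because isometries between convergent metrics subconverge. A subscript $\rho$ denotes the slice with a given boundary circle.

### Compactness

**Lemma 4.** For each $K$, the subset of $\mathcal S$ on which $K^{-1}\le\rho\le K$ and $z|A|\le K$ is compact.

*Proof.* Evaluating (1) on $\Gamma$ gives $|c|\le K+1$. At an interior minimum of $z$, (4) gives $|c|z\ge1$. So $z$ is bounded below and $|A|$ is bounded above.

Let $T=X+ze_3$. The field $T/z^2$ is divergence free, so $\int T\cdot\nu\,d\mu$ equals its value $-2\pi\rho^2$ on the flat disc. Adding the two identities (4) and integrating gives
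$$\int(1+\nu_3^2)\,d\mu=4\pi c\rho^2-\oint_\Gamma T\cdot n.$$
Thus the hyperbolic area is bounded.

Consider a point of the surface at height $4^j$, $j\ge1$. The intrinsic ball of radius $4^j/2$ around it misses $\Gamma$, and $|A|\le2K4^{-j}$ on this ball. Its $\mu$-measure is therefore at least a positive constant depending only on $K$. These balls are disjoint for different $j$. So the height is bounded, and hence so is the Euclidean area.

The usual compactness argument now applies (cf. [10]). The disc is covered by a bounded number of graphs of uniform size. The boundary patches are cut off by a single arc of $\Gamma$, since the boundary is embedded. Interior and boundary Schauder estimates for (1) bound all derivatives. Hence every sequence subconverges after reparametrization. ∎

In particular, $\mathcal S$ is locally compact.

### The nodal class

By uniformization, the isometric action of $D_m$ on the disc is conjugate to the standard one. Let $\Omega$ be the fundamental sector adjacent to the arc $0<\theta<\pi/m$ of $\Gamma$. Let $\sigma_1<\sigma_2$ be the first two Dirichlet eigenvalues of $-P$ on $\Omega$. They are continuous on $\mathcal S$, so
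$$\mathcal N=\{\sigma_1=0\}$$
is closed. The Jacobi field $J$ is odd under the reflections and vanishes on $\partial\Omega$. It vanishes identically only on rotational solutions. We need three facts.

**(N1)** The rotational points of $\mathcal N_\rho$ form the finite set $B_\rho=\{\Sigma_\Phi:\lambda_m(\rho,\Phi)=0\}$. Indeed, $\sigma_1=\lambda_m$ on rotational solutions, and Lemma 2 applies.

**(N2)** Every non-rotational point of $\mathcal S$ sufficiently near a point of $\mathcal N$ lies in $\mathcal N$. Indeed, $J$ shows that $0$ is an eigenvalue on $\Omega$, while $\sigma_2>0$.

**(N3)** Non-rotational points of $\mathcal N$ have property 2 of Theorem B. There $J$ is a first eigenfunction on $\Omega$. Applying $\delta\varphi=-\partial_nf$ to rotations gives $\partial_\theta\varphi=\partial_nJ$. By Hopf's lemma this has a strict sign on each of the $2m$ open arcs of $\Gamma$, and the signs alternate. A rotational symmetry preserves this pattern, so its angle is a multiple of $2\pi/m$.

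Near a point of $B_\rho$, the set $\mathcal N_\rho$ is $\{b=0\}$, by Lemma 3 and (N2). Near any other of its points it coincides with $\mathcal S_\rho$. In normal graph coordinates, $(f,c)\mapsto\mathcal M-2c$ is analytic and Fredholm of index one. Lyapunov–Schmidt reduction therefore identifies $\mathcal N_\rho$ there with the zero set of an analytic germ $\mathbb R^{d+1}\to\mathbb R^d$.

Real analytic sets are locally path connected, so $\mathcal N_\rho$ is locally path connected.

### A noncompact component

**Claim.** Some component of $\mathcal N_\rho$ that meets $B_\rho$ is noncompact.

First suppose that all zeros of $\lambda_m(\rho,\cdot)$ are simple. Call a solution *regular* if $(f,\gamma)\mapsto Pf+2\gamma$ has one-dimensional kernel on invariant functions vanishing on $\Gamma$. In any of the reductions above, this means that the reduced map has maximal rank.

Let $\mathcal G$ be the closure of the set of regular non-rotational points of $\mathcal N_\rho$ with $J>0$ in $\Omega$. We describe $\mathcal G$ locally.

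Near a non-rotational point of $\mathcal G$, the sign of $J$ in $\Omega$ is constant. Complexify the germ. The irreducible components of its zero set that contain points of maximal rank are finitely many curves. On each of them the rank is maximal away from the base point. If real points of such a curve accumulate at the base point, complex conjugation lifts to an antiholomorphic involution of its normalization disc. The fixed set of this involution is an arc through the centre. So each curve contributes zero or two real half-branches, and $\mathcal G$ is locally a star with an even number of arms.

Near a point of $B_\rho$, the set $\{b=0\}$ is an arc $\Phi=\Phi(t)$. Its points with $t\ne0$ are regular, because $\partial_\Phi(tb)\ne0$. Rotation through $\pi/m$ exchanges the two halves of the arc and reverses the sign of $J$ in $\Omega$. So exactly one half belongs to $\mathcal G$.

Thus $\mathcal G$ is a locally finite graph whose vertices of odd degree are exactly the points of $B_\rho$. Their number is odd. A compact graph has an even number of vertices of odd degree. Hence some component of $\mathcal G$ meeting $B_\rho$ is noncompact. It is closed in $\mathcal N_\rho$, so the claim holds for this $\rho$.

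Now let $\rho$ be arbitrary, and suppose the claim fails. The union $\mathcal K$ of the components meeting $B_\rho$ is then compact and open in $\mathcal N_\rho$. Choose a relatively compact open set $U\subset\mathcal N$ with $\mathcal K\subset U$ and $\overline U\cap\mathcal N_\rho=\mathcal K$.

For $\rho'$ near $\rho$, the slice $\mathcal N_{\rho'}$ misses the compact set $\partial U$. Also $B_{\rho'}\subset U$, because by Lemma 2 the zeros of $\lambda_m(\rho',\cdot)$ stay in a compact interval. So the claim fails for all nearby $\rho'$. This contradicts the first case, which covers almost every $\rho'$. The claim is proved.

### Conclusion

The noncompact component is locally compact, σ-compact and locally path connected. It therefore contains a proper ray starting in $B_\rho$. To construct one, take a compact exhaustion, choose nested components of the complements that are not relatively compact, and join points in them successively.

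The ray meets the finite set $B_\rho$ for a last time. Restart it there and call it $Y_\tau$. Property 1 follows from Lemmas 2(a) and 3, property 2 from (N1) and (N3), and property 3 from Lemma 4.

Finally, let $2\le m\le\rho$. By Lemma 2, $\lambda_m(\rho,\cdot)$ changes sign at some $\Phi_0\in(\pi,5\pi/4)$. By Lemma 3 and the intermediate value theorem, $b(t,\cdot)$ has a zero tending to $\Phi_0$ as $t\to0$. The corresponding solutions are embedded because $\Sigma_{\Phi_0}$ is. For $t\neq0$ their symmetry group is $D_m$, by (N2) and (N3). ∎

## 6. Proof of Theorem C

Scale so that $c(0)=1$, and work on $\Sigma_\pi$. Put $\kappa=k(\ell)=2+2/h$.

For $m=0,2$, let $f_m$ be the regular solution of $L_mf_m=0$ with $f_m(\ell)=1$, and put $\Lambda_m=f_m'(\ell)$. These solutions exist by (7) and because $\lambda_2>0$. In the notation of (6), $\Lambda_m=\kappa\,\xi(\ell)/\zeta(\ell)$. In particular $\Lambda_0>0$.

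We have $q(\ell)=h$ and $q'(\ell)=-\kappa R$. So $g=hf_0-q$ satisfies
$$Pg=-2,\qquad g(\ell)=0,\qquad g'(\ell)=G:=\kappa R+h\Lambda_0>0.$$
Integrating the first identity in (4) gives $I(q)=\pi R^2/h^2$. Green's formula for $f_0$ and $q$ then gives
$$I(f_0)=-\frac{\pi RG}{h^2}<0,\qquad I(g)=-\frac{\pi R(hG+R)}{h^2}<0. \tag{9}$$

### The second-order coefficients

Write $c(t)=1+c_2t^2+O(t^4)$ and $V(t)=V(0)+V_2t^2+O(t^4)$.

**Lemma 5.**
$$c_2=\frac\kappa{4G}\Big(\frac1R-\Lambda_0-\frac{\Lambda_2}2\Big),\qquad V_2=\frac\kappa4I(f_0)+c_2I(g).$$

*Proof.* To first order, the branch (2) is a translation. We undo this translation, which moves all the relevant nonlinearity into the boundary condition.

The surface $X_t-te_1$ solves (1). It is a normal graph over a domain in the prolongation of $\Sigma_\pi$, with height $t^2u+t^3v+O(t^4)$. By elliptic regularity this expansion holds smoothly up to the moving boundary. Nonlinear terms in (1) first appear at order $t^4$, so
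$$Pu=-2c_2,\qquad Pv=0\qquad\text{on }\Sigma_\pi.$$

Near $\Gamma$, the prolonged surface is a graph $z=Z(r)$. The meridian equation gives
$$Z(R)=h,\qquad Z'(R)=0,\qquad Z''(R)=-\kappa,\qquad Z'''(R)=\kappa/R.$$
The vertical displacement of the perturbed surface is $(t^2u+t^3v)/\nu_3+O(t^4)$. On $\Gamma$ we have $\nu_3=1$, $\nabla\nu_3=0$ and $\partial_r=-\partial_n$. The translated circle is
$$r=R-t\cos\theta-\frac{t^2}{2R}\sin^2\theta+O(t^4).$$
Setting $z=h$ on it and comparing the orders $t^2$ and $t^3$ gives, on $\Gamma$,
$$u=\frac\kappa2\cos^2\theta,\qquad v=\frac\kappa{2R}\cos\theta\sin^2\theta+\frac\kappa{6R}\cos^3\theta-\cos\theta\,\partial_nu.$$
Hence
$$u=\frac\kappa4(f_0+f_2\cos2\theta)+c_2g+\text{const}\cdot\nu_1.$$
Green's formula for $v$ and $\nu_1$ gives $\int_0^{2\pi}v\cos\theta\,d\theta=0$. This reads
$$\frac\kappa{8R}=\frac12\Big(\frac\kappa4\Lambda_0+c_2G\Big)+\frac\kappa{16}\Lambda_2,$$
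which is the formula for $c_2$.

Horizontal translation preserves $V$. The moving boundary sweeps out a strip of width $O(t)$, on which $1/h-1/z=O(t^2)$. The first variation of $V$ has no boundary term, since $1/h-1/z$ vanishes on $\Gamma$. Hence $V_2=I(u)$. ∎

### Subcriticality

Since $\lambda_2>0$, Dirichlet's principle gives
$$R\Lambda_2/h^2=\min\{Q_2(f):f(\ell)=1\}.$$
Take $f=-CR^2/r^2$ for $\varphi\ge\pi/2$, and $f=0$ elsewhere. Again let $r_1$ be the radius at $\varphi=\pi/2$. Integration by parts, using $L_0C=-2C/z^2$, gives
$$Q_2(f)=R^4\int_R^{r_1}\frac{|C|}{z^2}\Big(\frac{8-4S^2}{r^5}+\frac2{z^2r^3}\Big)dr.$$
On this arc, Lemma 1 gives $(-C/z^4)'=S(2-S/r+2C/z)/z^4\ge0$. So $|C|/z^4\le h^{-4}$ and $|C|/z^2\le h^{-2}$. Consequently,
$$R\Lambda_2\le2+\frac{R^2}{h^2}-4R^4\int_R^{r_1}\frac{S^2}{r^5}\,dr. \tag{10}$$
In particular, $\delta:=1/R-\Lambda_2/2>-R/(2h^2)$.

Lemma 5 and (9) give
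$$V_2=-\frac{\pi\kappa R}{4h^2}\Big[\kappa R-\frac{R\Lambda_0}G+\delta\Big(h+\frac RG\Big)\Big].$$
We have $\Lambda_0/G<1/h$ and $h+R/G<2h$. So the bracket exceeds $\kappa R-2R/h=2R$, and $V_2<-\pi\rho^2$. Undoing the scaling gives $V''(0)<-2\pi c(0)\rho^2$.

### Stability

By (7), $\psi<0$ for $\varphi\le\pi/2$ and $\psi(\ell)>0$. Also $\psi'>0$ for $\pi/2\le\varphi\le\pi$. So $\psi$ has exactly one zero. By Sturm's theorem and Lemma 2(a), $Q$ has index one on $H_0^1(\Sigma_\pi)$, with kernel spanned by $\nu_1,\nu_2$.

Since $Q(g,\cdot)=2I$ and $Q(g)=2I(g)<0$, the form $Q$ is nonnegative on $\ker I$, with the same kernel. Thus $\Sigma_\pi$ is stable.

For $\Phi<\pi$, $\Sigma_\Phi$ is a subdomain of such a disc for another circle, so it is stable. For $\Phi>\pi$ it is unstable, because $\lambda_1<0$. The normal component of $\partial_\Phi\Sigma_\Phi$ at $\pi$ is $-g/G$, so $dV/d\Phi=-I(g)/G>0$ there. This proves part 1.

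For small $t\ne0$, the constrained form of $X_t$ has at most two nonpositive eigenvalues, by continuity. One of them is zero, with eigenfunction $J$. So the index is at most one.

Write $Q^t$ and $I^t$ for $Q$ and $I$ on $X_t$, and let $\eta$ be the normal component of $\partial_tX_t$. Then $Q^t(\eta,\cdot)=2c'(t)I^t$ and $I^t(\eta)=V'(t)$. The function $f=\eta-V'(t)g/I^t(g)$ lies in $\ker I^t$, and
$$Q^t(f)=-2c'V'+V'^2\frac{Q^t(g)}{I^t(g)^2}=2\kappa\frac{V_2\,I(f_0)}{I(g)}\,t^2+o(t^2)<0.$$
This proves part 2.

### The direction in $c$

By Lemma 5, $c_2$ has the sign of $2-2R\Lambda_0-R\Lambda_2$. Put $\alpha=\xi S$ and $\beta=\zeta C$. From (5) and (6),
$$\zeta^2\Big(\frac{p\xi}\zeta\Big)'=w\Big(\frac{m^2(\alpha+\beta)^2-\alpha^2}{r^2}+\frac{4\alpha\beta+2\beta^2}{z^2}\Big), \tag{11}$$
$$\xi^2\Big(\frac{p\zeta}\xi\Big)'=w\Big(\frac{\alpha^2+2\alpha\beta-m^2(\alpha+\beta)^2}{r^2}-\frac{2\beta^2}{z^2}\Big). \tag{12}$$
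At $s=\ell$ we have $p\xi/\zeta=R\Lambda_m/h^2$ and $p\zeta/\xi=\kappa^2\rho^2/(R\Lambda_m)$.

**Small $\rho$.** Here $a\to\infty$. Then $\ell$ and $r$ stay bounded, $h/a\to1$, and $R^2=F(\ell)\to0$ by (5).

For $m=0$, maximizing the right side of (11) over $\alpha$ gives
$$(p\xi/\zeta)'\le z^{-3}(1+2r^2/z^2)F'.$$
Since $p\xi/\zeta$ vanishes at the pole, $R\Lambda_0=O(R^2/a)$.

On the arc $\varphi\ge\pi/2$ we have $S=r-F/r\ge r-R^2/r\geq0$. Also $r_1>1>2R$ for large $a$. So (10) gives
$$2-R\Lambda_2\ge R^2\Big(4\int_1^2(x-1/x)^2x^{-5}dx-h^{-2}\Big).$$
Hence $c_2>0$ for large $a$.

**Large $\rho$.** Here $a=1+\varepsilon$ with $\varepsilon\downarrow0$. Put $D=E(\ell)-E(0)\in(0,1)$.

At $a=1$ the surface is a plane and $P=\Delta-2$. Thus $\psi\to-\chi$ and $(z-1)/\varepsilon\to\chi$ smoothly on bounded $s$-intervals, where $\chi(s)=\mathrm I_0(\sqrt2\,s)$ and $\mathrm I_0$ is the modified Bessel function. Since $\int_0^\infty\chi'^2s^{-1}ds=\infty$, (5) and Fatou's lemma give $D/\varepsilon^2\to\infty$.

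Take $f=\psi$. At $s=30$, both $p$ and $p\zeta$ are $O(\varepsilon)$, while $p\xi\to30\chi'(30)>0$. So $p\zeta/\xi=O(\varepsilon^2)=o(D)$ there.

For $s\in[30,\ell]$ and small $\varepsilon$, we have $z<11$ by Lemma 1, and $r^2\ge F(30)>625$. Maximizing the right side of (12) over $\beta$ gives
$$(p\zeta/\xi)'\le\Big(1+\frac{z^2}{2r^2}\Big)E'\le\frac{11}{10}E'.$$
Hence $p\zeta/\xi\le\frac65D$ at $s=\ell$ for small $\varepsilon$. That is,
$$R\Lambda_0\ge\tfrac56\kappa^2\rho^2/D. \tag{13}$$

Next take $f=f_2$, which is positive for $s>0$ because $\lambda_2>0$. By (6), $p\zeta>0$, while $p\xi$ first decreases from $0$ and then increases. If $\Lambda_2<0$, it follows that $\xi<0$ on $(0,\ell]$.

Since $3\alpha^2+6\alpha\beta+4\beta^2\ge\frac34\alpha^2$, (12) then gives $(p\zeta/\xi)'\le-\frac34E'$. As $p\zeta/\xi$ is negative throughout, its value at $\ell$ is at most $-\frac34D$. Therefore, whatever the sign of $\Lambda_2$,
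$$R\Lambda_2\ge-\tfrac43\kappa^2\rho^2/D. \tag{14}$$

By (13) and (14),
$$2R\Lambda_0+R\Lambda_2\ge\tfrac13\kappa^2\rho^2/D>\tfrac43\rho^2>2$$
for large $\rho$. So $c_2<0$.

Finally, $c_2$ is analytic in $\rho\in(0,\infty)$ and nonzero near both ends. It therefore has finitely many zeros. This proves part 3. ∎

## References

1. B. Palmer, Á. Pámpano, *The Euler–Helfrich functional*, arXiv:2107.12500.
2. B. Palmer, Á. Pámpano, *Symmetry breaking bifurcation of membranes with boundary*, arXiv:2206.10971.
3. B. Palmer, Á. Pámpano, *Stability of membranes*, arXiv:2401.05285.
4. R. López, B. Palmer, Á. Pámpano, *Axially symmetric Helfrich spheres*, arXiv:2501.15668.
5. J. M. Espinar, *The spherical cap conjecture for immersed disks*, arXiv:2609.24766.
6. D. Maximo, I. Nunes, *Constant mean curvature disks with circular boundary*, arXiv:2609.28929.
7. P. H. Rabinowitz, *Some global results for nonlinear eigenvalue problems*, J. Funct. Anal. 7 (1971).
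8. E. N. Dancer, *Global structure of the solutions of non-linear real analytic eigenvalue problems*, Proc. London Math. Soc. 27 (1973).
9. B. Buffoni, J. Toland, *Analytic Theory of Global Bifurcation*, Princeton University Press, 2003.
10. J. Langer, *A compactness theorem for surfaces with $L_p$-bounded second fundamental form*, Math. Ann. 270 (1985).
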